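\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[noabbrev]{cleveref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\sm}{\setminus}

\title{Free sets and edge domination in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge domination number $\gamma_e(G)$ of a graph $G$ equals the size of its smallest maximal matching. Cames van Batenburg asked for the asymptotic maximum of $\gamma_e(G)/n$ over connected cubic graphs on $n$ vertices. He proved that it lies between $7/18$ and $5/12$, and conjectured that it is $7/18$. We show that it is $7/17$. More precisely, every connected cubic graph other than $K_{3,3}$ has $\gamma_e(G)\le (7n+7)/17$, and the value $\floor{(7n+2)/17}$ occurs for every even $n\ge 36$. Following an idea of Spiro, Adriaensen and Mattheus, we work with independent sets whose complement has a perfect matching.
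\end{abstract}

\noindent{\bf Keywords:} edge domination, maximal matching, cubic graph, independent set.\\
{\bf MSC2020 Classification:} 05C35, 05C69, 05C70.

\section{Introduction}

A basic type of extremal question asks how large a graph parameter can be once the degrees of the graph are prescribed. Petersen's theorem, for instance, settles the size of a largest matching in a bridgeless cubic graph. This paper is about the other end of the range, namely the smallest matchings that cannot be extended.

All our graphs are finite and simple. A graph is \emph{cubic} if all its degrees equal $3$, and \emph{subcubic} if they are at most $3$. The \emph{edge domination number} $\gamma_e(G)$ is the least number of edges needed to meet every edge of $G$. Yannakakis and Gavril \cite{YG} showed that this is also the least size of a maximal matching, and that computing it is NP-hard already for subcubic graphs.\\

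Disjoint copies of $K_{3,3}$ form a cubic graph on $n$ vertices with $\gamma_e=n/2$, so one restricts attention to connected graphs. For these, Duckworth and Wormald \cite{DW} obtained $\gamma_e(G)\le 9n/20+O(1)$, and Zwo\'zniak \cite{Z} obtained $\gamma_e(G)\le 4n/9+1/3$. Baste, F\"urst, Henning, Mohr and Rautenbach \cite{BFHMR} proposed a bound for regular graphs whose cubic case reads $\gamma_e(G)\le 5n/12+1/2$. This case was proved by Cames van Batenburg \cite{CvB}, and to our knowledge it is the best bound to date.

Equality holds there only for $K_{3,3}$, which led Cames van Batenburg to the following question.
\begin{center}
\textit{What is the infimum $\rho_0$ of all $\rho$ such that $\gamma_e(G)\le\rho n$\\ for all connected cubic graphs $G$ of sufficiently large order $n$?}
\end{center}
He showed that $7/18\le\rho_0\le 5/12$, and conjectured that every connected cubic graph satisfies $\gamma_e(G)\le 7n/18+2/3$. Our main result answers the question and disproves this conjecture.

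\begin{thm}\label{ThmMain}
\begin{enumerate}[(1)]
\item Let $G\ne K_{3,3}$ be a connected cubic graph on $n$ vertices. Then
\[\gamma_e(G)\le\frac{7n+7}{17}.\]
If $G$ has a bridge, then $\gamma_e(G)\le (7n+2)/17$.
\item For every even $n\ge36$ there is a connected cubic graph $G$ on $n$ vertices, with a bridge, such that
\[\gamma_e(G)=\floor{\frac{7n+2}{17}}.\]
\end{enumerate}
In particular, $\rho_0=7/17$.
\end{thm}

For even $n\ge 36$ this gives the exact maximum of $\gamma_e$ in twelve of the seventeen even residue classes modulo $34$. In the other five it leaves two consecutive values. A second conjecture in \cite{CvB}, open for cubic graphs, states that $\gamma_e(G)\le 5n/12$ unless $G$ is $K_4$ or $K_{3,3}$. We confirm it for all but five orders in \Cref{CrlFive}.\\

Our point of view comes from Spiro, Adriaensen and Mattheus \cite{SAM}, see also \cite{HMTW}. They compute the edge domination number of the incidence graph of a symmetric design from the vertices that a matching misses. These form an incidence-free pair, and conversely such a pair yields a maximal matching once its complement is known to have a perfect matching. In a design the expansion supplies that matching. In a cubic graph it need not exist, so we make it part of the definition.

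\begin{df}
A set $X\subseteq V(G)$ is \emph{free} if it is independent and $G-X$ has a perfect matching. The largest size of a free set is denoted by $f(G)$.
\end{df}

The main advantage of $f$ is that it changes by exactly one when a vertex is deleted. This one fact produces the extremal graphs, and it also lets us split a graph along a bridge without loss.

Several other ingredients have earlier sources. Building blocks of the form $K_{3,3}$ minus an edge appear in \cite{BFHMR,CvB}. The scheme of our upper bound is that of \cite{CvB}: an induction over subcubic graphs, with a bonus for vertices of degree one and with reductions that may add an edge. Our potential function is different, and it charges for every component. The choice between two reductions in \Cref{LmChoice} is a variant of the one in Frink's proof of Petersen's theorem \cite{Frink}.

\subsection{Organisation}
\Cref{SecPrel} collects the basic properties of free sets. The extremal graphs are described in \Cref{SecLower}. In \Cref{SecUpper} we find large free sets in subcubic graphs and deduce \Cref{ThmMain}. Some remaining questions are listed in \Cref{SecConclusion}.

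\section{Preliminaries}\label{SecPrel}

The free sets of $G$ are exactly the sets of vertices missed by maximal matchings. Hence, if $G$ has $n$ vertices,
\begin{equation}\label{EqGamma}
\gamma_e(G)=\frac{n-f(G)}2 .
\end{equation}
Every free set has the same parity as $n$, the function $f$ is additive over components, and $f(K_1)=1$.

\begin{lm}\label{LmVertex}
For every vertex $x$ of $G$ we have $|f(G)-f(G-x)|=1$.
\end{lm}

\begin{proof}
Let $X$ be free in $G-x$. If $x$ has no neighbour in $X$, then $X\cup\{x\}$ is free in $G$. If it has a neighbour $y\in X$, then $X\sm\{y\}$ is free in $G$. So $f(G)\ge f(G-x)-1$.

Now let $X$ be free in $G$. If $x\in X$, then $X\sm\{x\}$ is free in $G-x$. Otherwise $x$ is matched to some vertex $y$, so $X$ is free in $G-x-y$, and the first paragraph gives $f(G-x)\ge|X|-1$. Finally, $f(G)$ and $f(G-x)$ have different parities.
\end{proof}

We call two vertices \emph{close} if they are equal or adjacent. The next lemma lists the reductions that we will use.

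\begin{lm}\label{LmReduce}
Let $G$ be a subcubic graph.
\begin{enumerate}[(1)]
\item If $W$ is the vertex set of a matching, then $f(G)\ge f(G-W)$.
\item If $avwb$ is a path and $a$ is not close to $b$, then $f(G)\ge f(G-v-w+ab)$.
\item Let $T$ be the vertex set of a subgraph $K_{2,3}$ with classes $\{w,a\}$ and $\{b_1,b_2,b_3\}$. Suppose that $b_1$ and $b_2$ have distinct neighbours $c_1,c_2\notin T$, respectively. Let $G'$ be $G-T$, with the edge $c_1c_2$ added if it is absent. Then $f(G)\ge f(G')+1$.
\end{enumerate}
\end{lm}

\begin{proof}
In each part, let $X$ be a free set of the smaller graph and let $M$ be a perfect matching of its complement in that graph. Note that $X$ is independent in $G$.

(1) Add the given matching to $M$.

(2) If $ab\in M$, replace it by $av$ and $wb$. Otherwise add $vw$ to $M$.

(3) If $c_1c_2\in M$, replace it by $c_1b_1$, $c_2b_2$ and $b_3w$. This shows that $X\cup\{a\}$ is free in $G$. Otherwise, since $X$ is independent in $G'$, we may assume that $c_1\notin X$. Adding $b_2w$ and $b_3a$ to $M$ shows that $X\cup\{b_1\}$ is free in $G$.
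\end{proof}

We write $K_{3,3}^-$ and $K_4^-$ for the graphs obtained from $K_{3,3}$ and $K_4$ by deleting an edge $pp'$. If $B$ is either of these graphs, the following facts are immediate:
\begin{itemize}
\item the free sets of $B$ are $\emptyset$ and $\{p,p'\}$;
\item the graphs $B-p$ and $B-p'$ are copies of $K_{2,3}$ or $K_3$, and all their free sets have size one;
\item the graph $B-p-p'$ is $C_4$ or $K_2$, and its only free set is $\emptyset$.
\end{itemize}

\section{Lower bounds}\label{SecLower}

By \eqref{EqGamma}, we are looking for cubic graphs all of whose free sets are small. We first build subcubic graphs with this property, and then remove their vertices of degree two using the next lemma.

\begin{lm}\label{LmSubstitute}
Let $z$ be a vertex of degree two in $G$, with neighbours $x$ and $y$, and let $B\in\{K_{3,3}^-,K_4^-\}$. Let $G'$ be obtained from the disjoint union of $G-z$ and $B$ by adding the edges $xp$ and $yp'$. Then $f(G')\le f(G)+1$.
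\end{lm}

\begin{proof}
Let $X$ be free in $G'$, let $M$ be a perfect matching of $G'-X$, and put $X_0=X\sm V(B)$.

Suppose that $M$ contains neither $xp$ nor $yp'$. Then $X\cap V(B)$ is free in $B$. If this set is empty, then $X$ is free in $G-z$, and $|X|\le f(G)+1$ by \Cref{LmVertex}. Otherwise it is $\{p,p'\}$. Then $x,y\notin X$, so $X_0\cup\{z\}$ is a free set of $G$ of size $|X|-1$.

If $M$ contains exactly one of the two edges, say $xp$, then $|X_0|=|X|-1$. Matching $x$ to $z$ shows that $X_0$ is free in $G$.

If $M$ contains both edges, then $X=X_0$. Matching $x$ to $z$ shows that $X$ is free in $G-y$, and \Cref{LmVertex} applies again.
\end{proof}

Let $L$ be the graph obtained from $K_{3,3}^-$ by adding a vertex $z$ adjacent to $p$ and $p'$. Then $f(L)=1$. Indeed, a free set containing $z$ meets $K_{3,3}^-$ in a free set that avoids $p$ and $p'$, so it equals $\{z\}$. A free set avoiding $z$ is free in $K_{3,3}^--p$ or in $K_{3,3}^--p'$.

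\begin{prop}\label{PropLower}
For every even $n\ge36$ there is a connected cubic graph $G$ on $n$ vertices, with a bridge, such that $\gamma_e(G)\ge\floor{(7n+2)/17}$.
\end{prop}

\begin{proof}
We can write
\[n=34t+24-12i-2j,\]
where $t\ge1$, $0\le i\le2$, $0\le j\le 5$, $(i,j)\ne(2,5)$, and $i\le1$ if $t=1$.

Take disjoint $4$-cycles $Q_0,\dots,Q_{2t}$ and further vertices $z_1,\dots,z_t$. Join $z_r$ to one vertex of each of $Q_{2r-2}$, $Q_{2r-1}$ and $Q_{2r}$, using no vertex twice. The result is connected, and all edges at the vertices $z_r$ are bridges. Exactly $t+2$ of the cycles meet only one of these bridges. Replace $i$ such cycles by copies of $L$, each attached at its vertex of degree two, and call the resulting graph $G_0$.

The graph $G_0$ has $9t+4+3i$ vertices. Of these, $5t+4-3i\ge j$ have degree two and the others have degree three. Deleting $z_1,\dots,z_t$ leaves $4$-cycles, which have $f=0$, and $i$ copies of $L$. So $f(G_0)\le t+i$ by \Cref{LmVertex}.

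Now apply \Cref{LmSubstitute} to the vertices of degree two in turn, using $K_4^-$ for $j$ of them and $K_{3,3}^-$ for the rest. This gives a connected cubic graph $G$ with a bridge. It has
\[9t+4+3i+5(5t+4-3i)-2j=n\]
vertices, and $f(G)\le t+i+(5t+4-3i)=6t+4-2i$. By \eqref{EqGamma},
\[\gamma_e(G)\ge 14t+10-5i-j=\frac{7n+2}{17}-\frac{i+3j}{17}.\]
Since $0\le i+3j\le16$, the right-hand side is $\floor{(7n+2)/17}$.
\end{proof}

\begin{rmk}\label{RmkBridgeless}
\begin{enumerate}
\item Taking $t=1$ and $i=j=0$ gives a graph on $58$ vertices with $\gamma_e\ge24>\frac7{18}\cdot58+\frac23$.
\item The conjectured constant $7/18$ also fails for bridgeless graphs. Start with a connected bridgeless cubic graph on $t$ vertices. Replace each edge $xy$ by a new $4$-cycle, with $x$ and $y$ joined to two different vertices of it. Then substitute $K_{3,3}^-$ for each of the $3t$ vertices of degree two. The result is a bridgeless cubic graph on $n=22t$ vertices. As above $f\le t+3t$, so $\gamma_e\ge 9n/22$.
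\end{enumerate}
\end{rmk}

\section{Large free sets in subcubic graphs}\label{SecUpper}

Let $H$ be a graph with $n$ vertices, $m$ edges and $\kappa(H)$ components, and let $\ell(H)$ be the number of its vertices of degree at most one. We define
\[\Phi(H)=4m-3n-4\kappa(H)+3\ell(H),\qquad s(H)=17f(H)-\Phi(H).\]
Both functions are additive over components, and a connected cubic graph has $\Phi=3n-4$. We call a subcubic graph \emph{admissible} if none of its components is a bridgeless cubic graph. Every proper induced subgraph of a connected subcubic graph is admissible, since each of its components contains a vertex that has lost a neighbour.

\begin{prop}\label{PropMain}
Every admissible graph $H$ satisfies $s(H)\ge0$.
\end{prop}

The proof takes up the next three subsections, in which we keep the following conventions.
\begin{itemize}
\item $G$ is a counterexample to \Cref{PropMain} with as few vertices as possible. By additivity it is connected. It has at least three vertices, because $s(K_1)=21$ and $s(K_2)=0$.
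\item $R$ is the graph obtained from $K_{3,3}^-$ by attaching a new vertex of degree one to $p$.
\end{itemize}
All our estimates come from one inequality. Suppose that $H$ is connected, and that $H'$ has $k$ fewer vertices and $e$ fewer edges than $H$, and has $\kappa$ components. If $f(H)\ge f(H')+g$ and $\ell(H)-\ell(H')\le j$, then
\begin{equation}\label{EqStep}
s(H)\ge s(H')+17g+3k-4(e+\kappa-1)-3j .
\end{equation}
We will obtain $H'$ by deleting vertices and possibly adding an edge between two vertices that have each lost a neighbour. No degree increases, so we may always take $j$ to be the number of deleted vertices of degree at most one.

\subsection{Vertices of degree one}

A vertex of degree one gives more than \Cref{PropMain} asks for. We will spend the surplus in \Cref{SubsecProof}.

\begin{lm}\label{LmPendant}
Let $H$ be a connected subcubic graph with $3\le|V(H)|\le|V(G)|$, and let $u$ be a vertex of degree one in $H$. Then $s(H)\ge3$. Moreover, $s(H)\ge7$ if the following three conditions hold:
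\begin{enumerate}[(i)]
\item some vertex other than $u$ has degree at most two;
\item no vertex is incident with three bridges;
\item $H$ is not isomorphic to $R$.
\end{enumerate}
\end{lm}

\begin{proof}
Every graph $H'$ used below is admissible and smaller than $G$, so $s(H')\ge0$. We comment on admissibility only when an edge is added.

Let $v$ be the neighbour of $u$, let $w$ be another neighbour of $v$, and put $H_0=H-\{u,v,w\}$. Let $t\le3$ be the number of edges between $\{v,w\}$ and $H_0$, and let $\kappa_0\le t$ be the number of components of $H_0$. By \Cref{LmReduce}(1) we have $f(H)\ge f(H_0)+1$. If $w$ has degree one, then $t\le1$, and \eqref{EqStep} with $j=2$ gives $s(H)\ge8$. Otherwise we can take $j=1$ and get
\begin{equation}\label{EqPendant}
s(H)\ge19-4(t+\kappa_0).
\end{equation}
This proves the lemma when $t+\kappa_0\le3$. If $t=\kappa_0=2$, it gives $s(H)\ge3$. In that case one of $v,w$ is incident with three bridges, so (ii) fails and there is nothing more to prove.

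We may therefore assume that $t=3$. Write $N(v)=\{u,w,a\}$ and $N(w)=\{v,b,b'\}$.

Suppose first that one of $b,b'$ is not close to $a$. Choose the labels so that $b$ is not close to $a$, and so that $a$ and $b$ lie in different components of $H_0$ if $\kappa_0\ge2$. Put $H'=H_0+ab$. The vertex $b'$ has degree at most two in $H'$. If $\kappa_0\le2$, then $H'$ is connected. If $\kappa_0=3$, then $H'$ has two components, one containing $b'$ and the other containing the bridge $ab$. So $H'$ is admissible. \Cref{LmReduce}(2) gives $f(H)\ge f(H')+1$, and \eqref{EqStep} with $k=3$, $e=4$, $j=1$ gives
\[s(H)\ge11-4\kappa(H').\]
This suffices, because (ii) fails at $w$ when $\kappa_0=3$.

From now on both $b$ and $b'$ are close to $a$. Then $\kappa_0=1$, and $s(H)\ge3$ by \eqref{EqPendant}. It remains to prove $s(H)\ge7$ under (i)--(iii).

\medskip\noindent{\bf Case 1.} $a\in\{b,b'\}$, say $a=b$.

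Then $N(a)=\{v,w,b'\}$. If $b'$ has degree two, then $H$ has five vertices and six edges, so $s(H)\ge17-8$. Otherwise let $c$ be the third neighbour of $b'$, and put $H'=H-\{u,v,w,a,b',c\}$. Deleting the ends of $vw$ and $b'c$ isolates $u$ and $a$, so \eqref{EqStep} holds with $g=2$ and $k=6$. If $c$ has degree one, then $(e,\kappa,j)=(7,0,2)$. Otherwise $e\le9$, $\kappa\le2$ and $j=1$. Either way $s(H)\ge9$.

\medskip\noindent{\bf Case 2.} $a$ is adjacent to both $b$ and $b'$.

Then $T=\{w,a,v,b,b'\}$ spans a $K_{2,3}$. Suppose that one of $b,b'$, say $b$, has no neighbour outside $T$. Deleting the ends of $vw$ and $ab'$ isolates $u$ and $b$. So for $H'=H-T-u$ we have $g=2$, $k=6$, $e\le8$, $\kappa\le1$ and $j=1$, whence $s(H)\ge17$. We may thus assume that $b$ and $b'$ have neighbours $c$ and $c'$ outside $T$, respectively.

If $c\ne c'$, let $H'$ be $H-T-u$, with the edge $cc'$ added if it is absent. This graph is connected. It contains the vertex given by (i), because all vertices of $T$ have degree three, so it is admissible. \Cref{LmReduce}(3) gives $g=2$, as $u$ is isolated in $H-T$. With $k=6$, $e\le9$ and $j=1$ we get $s(H)\ge13$.

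If $c=c'$, then by (iii) the vertex $c$ has a third neighbour $x$. Put $H'=H-T-\{u,c,x\}$. Deleting the ends of $vw$, $ab$ and $cx$ isolates $u$ and $b'$, so $g=2$ and $k=8$. If $x$ has degree one, then $(e,\kappa,j)=(10,0,2)$, and $s(H)\ge16$. Otherwise $e\le12$ and $j=1$. Since $cx$ is a bridge, (ii) forces $\kappa=1$. Hence $s(H)\ge34+24-48-3=7$.
\end{proof}

\begin{crl}\label{CrlMinDeg}
The graph $G$ has minimum degree at least two.
\end{crl}

\begin{proof}
Otherwise \Cref{LmPendant} applies to $H=G$ and gives $s(G)\ge3$.
\end{proof}

\subsection{Bridges}

\begin{lm}\label{LmBridge}
The graph $G$ has no bridge.
\end{lm}

\begin{proof}
Suppose that $x_1x_2$ is a bridge, and let $G_i$ be the component of $x_i$ after deleting it. Let $G_i^+$ be the subgraph of $G$ induced by $V(G_i)\cup\{x_1,x_2\}$. By \Cref{CrlMinDeg}, the graphs $G_i$, $G_i-x_i$ and $G_i^+$ are proper induced subgraphs of $G$, so they satisfy $17f\ge\Phi$. The definition of $\Phi$ gives
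\begin{align}
\Phi(G)&\le\Phi(G_1)+\Phi(G_2)+8,\label{EqB1}\\
\Phi(G_i)&\le\Phi(G_i-x_i)+9,\label{EqB2}\\
\Phi(G)&=\Phi(G_1^+)+\Phi(G_2^+).\label{EqB3}
\end{align}
For \eqref{EqB2}, note that $\Phi(G_i)-\Phi(G_i-x_i)$ is at most $4-3+3$ if $x_i$ has degree one in $G_i$, and at most $8-3+4$ if it has degree two. By \Cref{LmVertex} one of the following cases occurs, and in each we reach the contradiction $17f(G)\ge\Phi(G)$.

\medskip\noindent{\bf Case 1.} $f(G_1-x_1)=f(G_1)+1$.

Putting the bridge in the matching gives $f(G)\ge f(G_1)+1+f(G_2-x_2)$. By \eqref{EqB1} and \eqref{EqB2},
\[17f(G)\ge\Phi(G_1)+17+\Phi(G_2-x_2)\ge\Phi(G).\]

\medskip\noindent{\bf Case 2.} $f(G_1-x_1)=f(G_1)-1$, and some largest free set of $G_1$ avoids $x_1$.

The union of this set with any free set of $G_2$ is free in $G$. So $f(G)\ge f(G_1-x_1)+1+f(G_2)$, and we conclude as in Case 1.

\medskip\noindent{\bf Case 3.} $f(G_1-x_1)=f(G_1)-1$, and every largest free set of $G_1$ contains $x_1$.

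By parity, a free set of $G_1$ that avoids $x_1$ has size at most $f(G_1)-2$. A free set of $G_1^+$ either consists of $x_2$ together with such a set, or is free in $G_1-x_1$. Hence $f(G_1^+)\le f(G_1)-1$.

Let $X$ and $Y$ be largest free sets of $G_1$ and $G_2^+$. Then $(X\sm\{x_1\})\cup Y$ is independent in $G$, and its complement is covered by perfect matchings of $G_1-X$ and $G_2^+-Y$. Therefore
\[f(G)\ge f(G_1)-1+f(G_2^+)\ge f(G_1^+)+f(G_2^+),\]
and \eqref{EqB3} finishes the proof.
\end{proof}

\subsection{\texorpdfstring{Proof of \Cref{PropMain}}{Proof of Proposition 4.1}}\label{SubsecProof}

Since $G$ is admissible and bridgeless, it has a vertex of degree two. It is not a cycle, because $\Phi(C_n)=n-4$ and $f(C_n)=n-2\ceil{n/3}\ge\max\{0,(n-4)/3\}$. So we can fix the following.
\begin{itemize}
\item $u$ is a vertex of degree two with neighbours $v$ and $u'$, where $v$ has degree three.
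\item $N(v)=\{u,w,a\}$, labelled so that $w\ne u'$.
\item $K=G-v-w$. Note that $u$ has degree one in $K$.
\end{itemize}
By \Cref{LmBridge},
\begin{equation}\label{EqCut}
\text{at least two edges of $G$ leave each non-empty proper subset of $V(G)$.}
\end{equation}

The plan is to pass to a connected graph $H$ which is $K$ or $K$ plus an edge, and in which $u$ still has degree one. If $H$ is given by part (1) or (2) of \Cref{LmReduce} and has $e$ fewer edges than $G$, then \eqref{EqStep} with $g=0$, $k=2$ and $j=-1$ reads
\begin{equation}\label{EqFirst}
s(G)\ge s(H)+9-4e .
\end{equation}
The surplus in \Cref{LmPendant} then pays for this step.

\begin{lm}\label{LmDegW}
The vertex $w$ has degree three.
\end{lm}

\begin{proof}
Suppose that $N(w)=\{v,b\}$. Only three edges join $K$ to $\{v,w\}$, so $K$ is connected by \eqref{EqCut}. If $b$ is not close to $a$, take $H=K+ab$. Then $e=3$ and $s(H)\ge3$, so $s(G)\ge0$ by \eqref{EqFirst}.

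If $b$ is close to $a$, take $H=K$, so that $e=4$. If $K$ has only two vertices, then $G=K_4^-$ and $s(G)=30$. Otherwise we check the conditions of \Cref{LmPendant}.

The vertex $a$ witnesses (i). If some vertex $x$ were incident with three bridges of $K$, then by \eqref{EqCut} each of the three components of $K-x$ would contain one of $u,a,b$. This is impossible as $a$ and $b$ are close, so (ii) holds. Apart from its vertex of degree one, $R$ has a single vertex of degree less than three, and this has degree two. So $R$ cannot receive both edges $va$ and $wb$, and (iii) holds. Hence $s(H)\ge7$ and $s(G)\ge0$, a contradiction.
\end{proof}

Write $N(w)=\{v,b,b'\}$, and note that $u\notin\{b,b'\}$. There are now two candidates for the edge to be added to $K$.

\begin{lm}\label{LmChoice}
Suppose that one of $b,b'$ is not close to $a$. Then they can be labelled so that $b$ is not close to $a$, the graph $K+ab$ is connected, and no vertex of $K+ab$ is incident with three bridges.
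\end{lm}

\begin{proof}
We first describe the obstruction. Suppose that $b$ is not close to $a$, that $H=K+ab$ is connected, and that $x$ is incident with three bridges of $H$. Let $Z_1,Z_2,Z_3$ be the components of $H-x$.

Suppose that $ab$ were one of the three bridges, say the one leading to $Z_1$. By \eqref{EqCut}, two of the edges $vu,va,wb,wb'$ would end in $Z_1$, and at least one in each of $Z_2$ and $Z_3$. As one of these four edges ends at $x$, this is impossible.

So $a$ and $b$ lie in the same $Z_i$. By \eqref{EqCut} each $Z_i$ contains one of $u,a,b,b'$, so we may assume that $a,b\in Z_1$, $u\in Z_2$ and $b'\in Z_3$. It follows that
\begin{enumerate}[(a)]
\item $b'$ is not close to $a$;
\item $u$ and $b'$ lie in the same component of $K$;
\item deleting a single edge of $K$ separates $\{a,b\}$ from $\{u,b'\}$.
\end{enumerate}

Suppose now that $K$ is disconnected. By \eqref{EqCut} it has two components, each receiving two of the four edges above. As $vw$ is not a bridge, $u$ and $a$ lie in different components. Let $b$ be the neighbour of $w$ in the component of $u$. Then $b$ is not close to $a$, the graph $K+ab$ is connected, and (b) fails. So this labelling works.

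Suppose instead that $K$ is connected, and start with a labelling in which $b$ is not close to $a$. If it does not work, then (a) allows us to interchange $b$ and $b'$. If that does not work either, then (c) holds for both labellings. Deleting two edges of $K$ then leaves $u,a,b,b'$ in four different components, which cannot happen in a connected graph.
\end{proof}

\begin{proof}[Proof of \Cref{PropMain}]
We show that $s(G)\ge0$ in each of three cases.

\medskip\noindent{\bf Case 1.} One of $b,b'$ is not close to $a$.

Take $H=K+ab$ as in \Cref{LmChoice}. Then $e=4$ in \eqref{EqFirst}. Condition (ii) of \Cref{LmPendant} holds, and $b'$ witnesses (i). So $s(G)\ge0$ unless $H$ is isomorphic to $R$.

Suppose that it is. Then $H-u$ is a copy of $K_{3,3}^-$ containing the edge $ab$, with $u'=p$ and $b'=p'$. In the class of this copy that does not contain $a$, choose a vertex $z\notin\{b,p,p'\}$. The set $\{u,w,z\}$ is independent in $G$. Its complement consists of the edge $va$ and four vertices inducing a $4$-cycle or a path, so it has a perfect matching. Hence $f(G)\ge3$. As $G$ has $9$ vertices and $13$ edges, $s(G)\ge51-21$.

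\medskip\noindent{\bf Case 2.} Both $b$ and $b'$ are close to $a$, and one of them, say $b$, equals $a$.

Then $N(a)=\{v,w,b'\}$, and deleting the ends of $uv$ and $wb'$ isolates $a$. Put $H=G-\{u,v,w,a,b'\}$. At most two edges leave the deleted set, so $H$ is empty or connected by \eqref{EqCut}. Now \eqref{EqStep} with $g=1$, $k=5$, $e\le8$, $\kappa\le1$ and $j=0$ gives $s(G)\ge s(H)\ge0$.

\medskip\noindent{\bf Case 3.} Both $b$ and $b'$ are adjacent to $a$.

Then $T=\{w,a,v,b,b'\}$ spans a $K_{2,3}$. At most three edges leave $T$, so $G-T$ is connected by \eqref{EqCut}. Suppose that one of $b,b'$, say $b$, has no neighbour outside $T$. Deleting the ends of $vw$ and $ab'$ isolates $b$, so $H=G-T$ has the same parameters as in Case 2, and $s(G)\ge0$.

Otherwise let $c$ and $c'$ be the neighbours of $b$ and $b'$ outside $T$. If one of them, say $c$, is not close to $u$, put $H=G-T+uc$. This graph is connected and $c'$ has degree at most two in it, so it is admissible. By \Cref{LmReduce}(3) we can apply \eqref{EqStep} with $g=1$, $k=5$, $e=8$, $\kappa=1$ and $j=0$, which gives $s(G)\ge0$.

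Finally, suppose that $c,c'\in\{u,u'\}$. If $c=u$, then $u'=b\in T$, which forces $c'=u$ and gives $u$ three neighbours. So $c\ne u$, and likewise $c'\ne u$. Hence $c=c'=u'$, so that $G=L$ and $s(G)=17-15$.

\medskip
Every case contradicts the choice of $G$.
\end{proof}

\subsection{Adapting the bound to cubic graphs}

We now drop the conventions above. By \eqref{EqGamma}, \Cref{PropMain} implies that a connected admissible graph $G$ with $n$ vertices and $m$ edges satisfies
\begin{equation}\label{EqSubcubic}
\gamma_e(G)\le\frac{10n-2m+2}{17}.
\end{equation}
One more reduction covers the bridgeless cubic graphs.

\begin{proof}[Proof of \Cref{ThmMain}]
A connected cubic graph with a bridge is admissible, so \eqref{EqSubcubic} gives $\gamma_e(G)\le(7n+2)/17$. Together with \Cref{PropLower} this proves (2).

As $\gamma_e(K_4)=2\le35/17$, it remains to treat a connected bridgeless cubic graph $G$ other than $K_4$ and $K_{3,3}$. We claim that $G$ has a path $avwb$ with non-adjacent ends. Suppose not. If $vwz$ is a triangle and $a$ is the third neighbour of $v$, then the paths $avwz$ and $avzw$ show that $G=K_4$. If there is no triangle, then any edge together with its four neighbours spans a $K_{3,3}$. This proves the claim.

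If $G-v-w$ is disconnected, then it has two components, each joined to both $v$ and $w$, because $G$ has no bridge. In that case we rechoose $a$ and $b$ to lie in different components. Either way, $H=G-v-w+ab$ is connected and not cubic. By \Cref{LmReduce}(2), \Cref{PropMain}, and \eqref{EqStep} with $g=j=0$, $k=2$ and $e=4$, we find $s(G)\ge-10$. In other words
\begin{equation}\label{EqCubic}
17f(G)\ge3n-14,
\end{equation}
which by \eqref{EqGamma} is the same as $\gamma_e(G)\le(7n+7)/17$.
\end{proof}

\begin{crl}\label{CrlFive}
Let $G$ be a connected cubic graph on $n$ vertices other than $K_4$ and $K_{3,3}$. If $n\notin\{14,16,26,38,50\}$, then $\gamma_e(G)\le5n/12$.
\end{crl}

\begin{proof}
Suppose that $\gamma_e(G)>5n/12$, that is, $f=f(G)<n/6$. Both $f$ and $n$ are even, and \eqref{EqCubic} holds by \Cref{ThmMain}, so
\[6f+2\le n\le\frac{17f+14}3 .\]
This forces $f\le8$. The value $f=0$ leaves only $K_4$, and $f=2,4,6,8$ leave only the listed orders.
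\end{proof}

\section{Conclusion}\label{SecConclusion}

We have shown that the largest edge domination number of a connected cubic graph on $n$ vertices is $7n/17+O(1)$. Our extremal graphs come from a tree-like arrangement of $4$-cycles. These contribute nothing to a free set, so only the vertices joining them and the substituted blocks count. We close with three questions that our arguments leave open.

The gap between $7n+2$ and $7n+7$ in \Cref{ThmMain} is caused by the single reduction that turns a bridgeless cubic graph into an admissible one.

\begin{prob}
Does $\gamma_e(G)\le(7n+2)/17$ hold for every connected cubic graph other than $K_4$ and $K_{3,3}$?
\end{prob}

A positive answer would give the exact maximum for all even $n\ge36$, and it would remove the five exceptional orders from \Cref{CrlFive}. By \Cref{RmkBridgeless}, the analogue of $\rho_0$ for bridgeless graphs lies between $9/22$ and $7/17$.

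\begin{prob}
Is $\gamma_e(G)\le 9n/22+O(1)$ for all connected bridgeless cubic graphs?
\end{prob}

Finally, every copy of $K_{3,3}^-$ in our constructions is attached by only two edges, so those constructions say nothing about higher connectivity.

\begin{prob}
What is the asymptotic maximum of $\gamma_e(G)/n$ over $3$-connected cubic graphs?
\end{prob}

\end{document}
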